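# Typical ageing without detailed balance: the bosonic pair-contact process at and beyond its multicritical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bosonic pair-contact process is known as a solvable system whose ageing exponents $a$ and $b$ differ. This conclusion rests on second moments at the multicritical point $\alpha_C$. I determine the limiting joint law of the coarse-grained density at any number of times, for all $d\ge3$ and $\alpha\le\alpha_C$. It is Gaussian and has $a=b$ even at $\alpha_C$, where only a logarithmic correction appears. The known anomaly is therefore produced by rare realisations. In an interval above $\alpha_C$ the variance grows exponentially, but the mean absolute fluctuation still follows a power law, and its exponent does violate $a=b$.

## 1. Introduction

A system prepared far from stationarity and left to evolve at a critical point relaxes more slowly as it gets older. This ageing is measured by the connected autocorrelator and the autoresponse. For large $s$ and $t-s$ they take the forms
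$$C(t,s)\sim s^{-b}f_C(t/s),\qquad R(t,s)\sim s^{-1-a}f_R(t/s).\tag{1}$$
With detailed balance, the fluctuation-dissipation theorem forces $a=b$ at criticality. Local scale invariance (LSI) [1] aims to derive $f_C$ and $f_R$ from the symmetries of the noiseless part of the dynamics.

Without detailed balance the two exponents may differ. The standard solvable example is the bosonic pair-contact process with diffusion (BPCPD). Paessens and Schütz [2] found that for $d>2$ its local variance is bounded below a coupling $\alpha_C$, grows algebraically at $\alpha_C$, and grows exponentially above it. Baumann, Henkel, Pleimling and Richert [3] computed the two-time functions, finding $a\neq b$ at $\alpha_C$ and no scaling above it. Baumann [4] and Baumann, Stoimenov and Henkel [5] related these functions to LSI. Durang and Henkel [6] extended the analysis to long-range hopping. All these results concern first and second moments.

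Birkner [7] showed that particle systems with quadratic branching rates can have equilibria of infinite variance, much like directed polymers. For polymers in $d\ge 3$, Gaussian fluctuations were proved strictly below the second-moment threshold in [8]. At and above that threshold, Junk [9] and Junk and Lacoin [10] found the fluctuation exponent, but not a limit law. I know of no limit law for the density of the BPCPD.

A diverging variance need not describe what one sees in a sample. I therefore ask which exponents and scaling functions a typical realisation of the BPCPD shows. Section 2 defines the model and states the results, and section 3 proves them. Section 4 gives the consequences for LSI.

## 2. The bosonic pair-contact process

### 2.1 The model

Let $d\ge3$, and let $\eta_t(x)$ be the number of particles at $x\in\mathbb Z^d$. I work on the critical line and set the diffusion constant to one.

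- Each particle jumps to each neighbouring site at rate $1$.
- On a site with $k$ particles, each of the reactions $2A\to3A$ and $2A\to A$ occurs at rate $\alpha k(k-1)$.
- The $\eta_0(x)$ are independent Poisson variables of mean $\rho>0$.

The dynamics preserves the order of configurations, and the infinite system is the increasing limit of systems with finitely many particles.

Let $\Delta$ be the lattice Laplacian, $P_t=e^{t\Delta}$, and $p_t(x)$ the kernel of $P_t$. The mean density solves the heat equation. Hence $R(t,s)=p_{t-s}(0)$ and $a=d/2-1$ for every $\alpha$. The multicritical point is
$$\alpha_C=\Big(\int_0^\infty p_t(0)\,dt\Big)^{-1}.$$

The observable is the coarse-grained density fluctuation
$$X_T(t,f)=\sum_x f(x/\sqrt T)\,\big(\eta_{tT}(x)-\rho\big),\qquad t>0,\quad f\in C_c(\mathbb R^d).$$
When the correlator scales diffusively with exponent $b$, the variance of $X_T$ is of order $T^{d-b}$. I define the first-moment analogue $b_1$ by
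$$E|X_T(t,f)|=T^{(d-b_1)/2+o(1)}\qquad(f\ge0,\ f\not\equiv0).\tag{2}$$

The results involve the directed polymer, or parabolic Anderson model,
$$du_t(x)=\Delta u_t(x)\,dt+\sqrt{2\alpha}\,u_t(x)\,dB_t(x),\qquad u_0=\delta_0,\tag{3}$$
where the $B(x)$ are independent Brownian motions. For $v\ge 0$ write $|v|=\sum_xv(x)$. The mass $W_t=|u_t|$ is a continuous positive martingale, with limit $W_\infty$ and supremum $W^*$. Put
$$\alpha_*=\sup\{\alpha: W\text{ is uniformly integrable}\},\qquad p^*(\alpha)=\sup\{q:\ \sup_tEW_t^q<\infty\}.$$
The martingale at coupling $\alpha$ is a conditional expectation of the one at any larger coupling. So $W$ is uniformly integrable for all $\alpha<\alpha_*$.

I use one deep result, due to Birkner and Sun [11]. For $d\ge3$ and two independent walks $\omega,\omega'$ with generator $\Delta$, there is $\alpha>\alpha_C$ such that
$$E\Big[\exp\Big(2\alpha\int_0^\infty 1_{\{\omega_t=\omega'_t\}}dt\Big)\,\Big|\,\omega'\Big]<\infty\quad\text{almost surely.}$$
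This quantity bounds the conditional mean of the size-biased $W_t$, and so implies uniform integrability [12]. Thus $\alpha_*>\alpha_C$.

Finally, I introduce a convex truncated square and its means:
$$\varphi_y(w)=\begin{cases}w^2,&0\le w\le y,\\ 2yw-y^2,&w>y,\end{cases}\qquad \Phi_t(y)=E\varphi_y(W_t),\qquad \Phi(y)=E\varphi_y(W_\infty).$$
Note that $\varphi_y(w)\le\min(w^2,2yw)$. For $\alpha<\alpha_*$, the function $\Phi_t(y)$ increases in $t$ and $y$ and is at most $\Phi(y)$. It is at least $1$ when $y\ge1$.

### 2.2 Results

Let $\mathcal P_t=e^{t\nabla^2}$ on $\mathbb R^d$. Let $\mathcal X$ be the Edwards–Wilkinson field, that is, the centred Gaussian field with
$$E\,\mathcal X(t,f)\mathcal X(s,f')=\int_0^{s\wedge t}\langle\mathcal P_{t-r}f,\mathcal P_{s-r}f'\rangle\,dr.\tag{4}$$

**Theorem 1.** *Let $d\ge3$, $\rho>0$ and $0<\alpha\le\alpha_C$. As $T\to\infty$, $X_T/A_T$ converges in law to $\sigma\mathcal X$, jointly for any finite set of times and test functions. Here*
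$$A_T=T^{(d+2)/4},\qquad \sigma^2=\frac{2\alpha\rho^2}{1-\alpha/\alpha_C}\qquad\text{if }\alpha<\alpha_C,$$
$$A_T=T^{(d+2)/4}\sqrt{\log T},\qquad \sigma^2=\frac{d+2}{2}\,\alpha_C\,\rho^2c_d\qquad\text{if }\alpha=\alpha_C.$$
*The constant $c_d=\lim_{y\to\infty}\Phi(y)/\log y$, taken at $\alpha_C$, exists and lies in $[\frac12,\infty)$. In both cases $b_1=a$.*

**Theorem 2.** *Let $d\ge3$, $\rho>0$ and $\alpha_C<\alpha<\alpha_*$. Then $1<p^*(\alpha)<2$, and (2) holds with*
$$b_1=\max\Big(0,\ d-\frac{d+2}{p^*(\alpha)}\Big)<a.$$
*Moreover $p^*(\alpha)\to2$, and hence $b_1\to a$, as $\alpha\downarrow\alpha_C$.*

| | $\alpha<\alpha_C$ | $\alpha=\alpha_C$ | $\alpha_C<\alpha<\alpha_*$ |
|---|---|---|---|
| $a$ | $\frac d2-1$ | $\frac d2-1$ | $\frac d2-1$ |
| $b$, from second moments [3,4] | $\frac d2-1$ | $0$ for $d=3$; $\frac d2-2$ for $d\ge5$ | no scaling |
| $b_1$ | $\frac d2-1$ | $\frac d2-1$, with a logarithm | $\max(0,d-\frac{d+2}{p^*})$ |

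*Table 1. Ageing exponents of the critical BPCPD.*

## 3. Derivation of the results

The plan is to bound the generating function of $X_T$ from both sides in terms of $\Phi$, and then to find the growth of $\Phi$. Throughout, $\alpha<\alpha_*$. Constants $C$ may depend on $d,\alpha,\rho$ and on the fixed times and test functions.

Let $H_y$ be the first time at which $W$ reaches $y\ge1$. By Itô's isometry and Jensen's inequality,
$$1+2\alpha E\int_0^{H_y}\|u_r\|_2^2\,dr=EW_{H_y}^2=E\varphi_y(W_{H_y})\le\Phi(y).\tag{5}$$
In particular, $y^2P(W^*\ge y)\le\Phi(y)$.

Let $Z_{s,t}(x,z)$ be the fundamental solution of (3), and put $W^x_t=\sum_zZ_{0,t}(x,z)$. The Feynman–Kac formula gives three standard facts:

- $Z_{s,t}(x,z)$ has mean $p_{t-s}(z-x)$.
- It is an increasing functional of the noise.
- Under time reversal, the family $Z_{t-r,t}(z,x)$, $0\le r\le t$, has the same joint law as the family $Z_{0,r}(x,z)$.

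### 3.1 Duality

Consider the diffusion on $[0,1]^{\mathbb Z^d}$ given by
$$d\xi_s(x)=\Delta\xi_s(x)\,ds+\sqrt{g(\xi_s(x))}\,dB_s(x),\qquad g(w)=2\alpha w^2(1-w).\tag{6}$$
It is well posed [13].

The reaction generator maps $z^k$ to
$$\alpha k(k-1)z^{k-1}(1-z)^2=\alpha z(1-z)^2\partial_z^2z^k.$$
Hopping acts on $\prod_xz_x^{\eta(x)}$ as $\sum_x(\Delta z)_x\partial_{z_x}$. With $z=1-\xi$, the generators of $\eta$ and $\xi$ therefore agree on this product. All terms are $O(|\eta|^2)$, which is integrable for finite systems. Hence, for deterministic initial states with $|\eta_0|<\infty$,
$$E\prod_x(1-\xi_0(x))^{\eta_t(x)}=E\prod_x(1-\xi_t(x))^{\eta_0(x)}.\tag{7}$$
Dualities of this kind are known for pairwise branching without space [14] and for stochastic PDEs [15].

Fix $0<t_1<\dots<t_n$ and nonnegative $f_j\in C_c(\mathbb R^d)$, not all zero. For $\varepsilon=\varepsilon_T\to0$ put
$$\psi_T=\log E\exp\Big(-\varepsilon\sum_jX_T(t_j,f_j)\Big).$$
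Define
$$\theta_j=1-e^{-\varepsilon f_j(\cdot/\sqrt T)},\qquad \Theta=\sum_j|\theta_j|=O(\varepsilon T^{d/2}),\qquad S=t_nT,\qquad s_j=S-t_jT.$$
Start $\xi$ from zero, and at each time $s_j$ apply the *kick* $\xi\mapsto\xi+\theta_j(1-\xi)$. Apply (7) between successive observation times, average over the Poisson initial state, and pass to the infinite system by monotone convergence. This gives
$$\psi_T=\log Ee^{-\rho(|\xi_S|-\Theta)}+O(\varepsilon^2T^{d/2}).\tag{8}$$

Let $v_s$ solve the linear equation (3), started from zero, with kicks $v\mapsto v+\theta_j$. Its mean is $h_s=\sum_{j:s_j\le s}P_{s-s_j}\theta_j$. By the central limit theorem, $h_{rT}(\lfloor x\sqrt T\rfloor)/\varepsilon$ converges, locally uniformly away from the kick times, to
$$\mathfrak h(r,x)=\sum_{j:\,t_n-t_j\le r}\mathcal P_{r-t_n+t_j}f_j(x).$$
Moreover,
$$\int_0^S\|h_s\|_2^2\,ds=(J+o(1))V,\qquad V=\varepsilon^2T^{1+d/2},\qquad J=\int_0^{t_n}\!\!\int\mathfrak h^2\,dx\,dr.\tag{9}$$
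By (4), $J$ is the variance of $\sum_j\mathcal X(t_j,f_j)$.

I compare $\xi$ with $v$ by the interpolation method of [16]. Let $\chi$ be a convex function on $[0,\infty)$ with bounded first and second derivatives. Start the linear equation, possibly with kicks, from $v$ at time $s$. Let $F(s,v)$ be the mean, at a fixed later time, of $\chi$ applied either to the total mass or to the value at one site. The flow is affine and order preserving, so $F$ is convex in $v$ and inherits any monotonicity of $\chi$.

Suppose that $\xi$ solves (6) with an additional drift $-cg(\xi)$, where $c\ge0$. Between kicks, Itô's formula and the backward equation for $F$ give
$$\frac{d}{ds}EF(s,\xi_s)=-\sum_zE\Big[\alpha\,\xi_s(z)^3\,\partial_z^2F+c\,g(\xi_s(z))\,\partial_zF\Big].\tag{10}$$
For $\chi=\varphi_y$, one applies this to smooth approximations with $0\le\chi'\le2y$ and $0\le\chi''\le2\cdot1_{[0,y]}$. The inequalities below pass to the limit.

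### 3.2 Bounds on the generating function

**Proposition.** *Let $\varepsilon\to0$ no faster than a power of $1/T$. Then*
$$\psi_T\le\alpha\rho^2V\Big[(J+o(1))\,\Phi(1/\varepsilon)+C\varepsilon^{-2}P(W^*\ge1/\varepsilon)\Big].\tag{11}$$
*Suppose also that $T\varepsilon\,\Phi(1/\varepsilon)\to0$. Let $\tau=(\log T)^4$, and let $\kappa=\kappa_T\le1$ satisfy $\kappa/\varepsilon\to\infty$. Then*
$$\psi_T\ge\alpha\rho^2V\Big[(J-o(1))\,\Phi_\tau\Big(\frac{\kappa}{C\varepsilon}\Big)-C\kappa\tau\,\Phi(1/\varepsilon)\Big].\tag{12}$$

*Proof.* Errors of size $O(\varepsilon^2T^{d/2})=O(V/T)$ are absorbed by the $o(1)$ terms.

*Step 1: a linear estimate.* Put $K=\max(1,1/\rho)$ and
$$\Lambda=\int_0^S\sum_xE\varphi_K(v_s(x))\,ds.$$
By time reversal, $v_s(x)$ has the law of $\sum_{j:s_j\le s}\langle u_{s-s_j},\theta_j(x+\cdot)\rangle$. Let $N^x_r$ be the conditional mean of this variable given the noise up to time $r$. Then $N_0^x=h_s(x)$ and
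$$d\langle N^x\rangle_r=2\alpha\sum_zu_r(z)^2h_{s-r}(x+z)^2\,dr.$$

Let $H=H_{1/\varepsilon}$. Use $\varphi_K(w)\le w^2$ on $\{H>s\}$ and $\varphi_K(w)\le2Kw$ on $\{H\le s\}$. This gives
$$E\varphi_K(v_s(x))\le E(N^x_{s\wedge H})^2+2K\,E[N_H^x;H\le s].$$
On $\{H\le s\}$ one has $\sum_xN^x_H=\sum_{j:s_j\le s}|\theta_j|W_{H\wedge(s-s_j)}\le\Theta/\varepsilon$. Summing over $x$ therefore yields
$$\sum_xE\varphi_K(v_s(x))\le\|h_s\|_2^2+2\alpha\int_0^sE\big[\|u_r\|_2^2;r<H\big]\,\|h_{s-r}\|_2^2\,dr+\frac{2K\Theta}{\varepsilon}P(H<\infty).$$
Integrate over $s$ and use (5) and (9):
$$\Lambda\le V\Big[(J+o(1))\Phi(1/\varepsilon)+C\varepsilon^{-2}P(W^*\ge1/\varepsilon)\Big]\le CV\Phi(1/\varepsilon).\tag{13}$$

*Step 2: the upper bound.* Let $\bar\theta=\max_{j,x}\theta_j(x)=O(\varepsilon)$. A kick sends $\xi$ to at least $(1-\bar\theta)\xi+\theta_j$. Apply (10) with $c=0$ and $\chi(w)=e^{-\rho w}$, comparing with the linear equation with kicks $v\mapsto(1-\bar\theta)v+\theta_j$. The solution of that equation is at least $(1-\bar\theta)^nv_s$. Hence
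$$Ee^{-\rho|\xi_S|}\le Ee^{-\rho'|v_S|},\qquad\rho'=(1-\bar\theta)^n\rho.$$
Since $(\rho-\rho')\Theta=O(V/T)$, equation (8) and Itô's formula give
$$\psi_T\le\alpha\rho'^2\int_0^S\sum_x\frac{E[v_s(x)^2e^{-\rho'|v_s|}]}{Ee^{-\rho'|v_s|}}\,ds+O(V/T).$$

Write $|v_s|=v_s(x)+M$. Both terms increase with the noise, so the Gaussian correlation inequality of Pitt [17] applies. For large $T$ one has $w^2e^{-\rho'w}\le\min(w^2,K^2)\le\varphi_K(w)$. Consequently
$$E[v_s(x)^2e^{-\rho'|v_s|}]\le E\varphi_K(v_s(x))\,Ee^{-\rho'M},\qquad Ee^{-\rho'|v_s|}\ge e^{-\rho'h_s(x)}Ee^{-\rho'M}.$$
As $h_s(x)=O(\varepsilon)$, this gives $\psi_T\le(1+O(\varepsilon))\alpha\rho^2\Lambda+O(V/T)$. Together with (13), it proves (11).

*Step 3: a change of measure.* Let $N$ be the martingale part of $|\xi|$. Its bracket is $\langle N\rangle_S=\int_0^S\sum_xg(\xi_s(x))\,ds$, and $|\xi_S|-\Theta\le N_S$. Define
$$dP'=\exp\big(-\rho N_S-\tfrac12\rho^2\langle N\rangle_S\big)\,dP.$$
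This is a probability measure. Indeed, stop when $|\xi|$ reaches a level $L$. Under the stopped measure the drift of $|\xi|$ between kicks is nonpositive, so that level is reached with probability at most $\Theta/L$.

Under $P'$, the process $\xi$ has the additional drift $-\rho g(\xi)$. By Jensen's inequality,
$$\log Ee^{-\rho(|\xi_S|-\Theta)}\ge\log E'e^{\rho^2\langle N\rangle_S/2}\ge\alpha\rho^2\int_0^S\sum_xE'\big[\xi_s(x)^2(1-\xi_s(x))\big]ds.\tag{14}$$

Since $\xi\le1\le K$, one has $\xi^2=\varphi_K(\xi)$. The kicks of $\xi$ are smaller than those of $v$. Thus (10), with $c=\rho$ and $\chi=\varphi_K$, gives
$$\int_0^S\sum_xE'\xi_s(x)^2\,ds\le\Lambda.\tag{15}$$

*Step 4: linearisation on short windows.* For $0\le w\le1$,
$$w^2(1-w)\ge\varphi_\kappa(w)(1-w)\ge\varphi_\kappa(w)-2\kappa w^2.$$
Define
$$F_r^x(v)=E\varphi_\kappa\Big(\sum_zv(z)Z_{0,r}(z,x)\Big)=E\varphi_\kappa\big(\langle u_r,v(x+\cdot)\rangle\big).$$
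The factor $\varphi_\kappa''$ in $\partial_z^2F_r^x$ vanishes unless $v(z)Z_{0,r}(z,x)\le\kappa$. Therefore
$$\partial_zF^x_r\le2\kappa\,p_r(x-z),\qquad v(z)\,\partial_z^2F_r^x\le2\kappa\,p_r(x-z).$$

Let $m_s=E'\xi_s$, and let $I$ be the set of $s\in[0,S]$ for which $[s-\tau,s]$ contains no kick. For $s\in I$, equation (10) and the convexity of $F^x_\tau$ give
$$E'\varphi_\kappa(\xi_s(x))\ge F^x_\tau(m_{s-\tau})-C\kappa\int_0^\tau\sum_zp_r(x-z)E'\xi_{s-r}(z)^2\,dr.$$
By (15), the integral in (14) is then at least
$$\int_I\sum_xF_\tau^x(m_{s-\tau})\,ds-C\kappa\tau\Lambda.\tag{16}$$

*Step 5: the mean profile.* The equation for $m$ shows that $0\le m_s\le h_s$ and
$$|h_s-m_s|\le2\alpha\rho\Lambda+n\bar\theta\Theta\le CV\Phi(1/\varepsilon)=o(\varepsilon T^{d/2}).$$
The last equality is the hypothesis $T\varepsilon\Phi(1/\varepsilon)\to0$. So there are integers $\ell=o(\sqrt T)$ with $\ell^{-d}\sup_s|h_s-m_s|=o(\varepsilon)$.

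Let $\tilde m_s$ be the moving average of $m_s$ over cubes of side $\ell$. By convexity,
$$\sum_xF^x_\tau(m_s)\ge\sum_xF^x_\tau(\tilde m_s).$$
Suppose $(s/T,x/\sqrt T)$ tends to a point $(r,\bar x)$ that is not at a kick time, and let $0<w<\mathfrak h(r,\bar x)$. For large $T$,
$$\tilde m_{s-\tau}(x+z)\ge\varepsilon w\qquad\text{for all }z\text{ within distance }T^{1/4}\text{ of }0.$$
The mean mass of $u_\tau$ outside this ball decays faster than any power of $T$, and $\varphi_\kappa$ is $2$-Lipschitz. Hence, with $C\ge\sup\mathfrak h$,
$$F_\tau^x(\tilde m_{s-\tau})\ge E\varphi_\kappa(\varepsilon wW_\tau)-o(\varepsilon^2)\ge\varepsilon^2(w^2-o(1))\,\Phi_\tau\Big(\frac\kappa{C\varepsilon}\Big).$$
By Fatou's lemma, the first term of (16) is at least $(J-o(1))V\Phi_\tau(\kappa/(C\varepsilon))$. Together with (8), (13) and (14), this proves (12). ∎

### 3.3 The truncated second moment

The tail and moment estimates in Lemmas 1, 2(a) and 3 are continuous-time counterparts of results of Junk and of Junk and Lacoin [9,10,18]. They use those authors' ideas of restarting at hitting times and of comparing $W^*$ with $u^*=\sup_{t,x}u_t(x)$. I give proofs because the cited statements are in discrete time.

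**Lemma 1.** *Let $1\le q\le2$. If $P(u^*>y)\le y^{-q}$ for all $y>1$, then $P(W^*\ge y)\le Cy^{-q}$.*

*Proof.* Let $\nu$ be a probability vector with $\max\nu\le\delta$. By Doob's inequality, for any $t$,
$$P\big(\sup_r\langle\nu,W_r^\cdot\rangle\ge2\big)\le E|\langle\nu,W_\infty^\cdot\rangle-1|\le E|W_\infty-W_t|+\Big(\delta\sum_x\mathrm{Cov}(W_t^0,W_t^x)\Big)^{1/2}.$$
By the Feynman–Kac formula, the covariances are nonnegative and their sum is at most $2\alpha te^{2\alpha t}$. Choose first $t$ and then $\delta$ so that the bound is at most $1/8$.

Apply the strong Markov property at $H_{2^k}$, with $\nu=2^{-k}u_{H_{2^k}}$. It gives
$$P(H_{2^{k+1}}<\infty)\le\tfrac18P(H_{2^k}<\infty)+P(u^*>\delta2^k).$$
Iteration proves the claim. ∎

**Lemma 2.** *Let $\alpha=\alpha_C$. For $y\ge2$ and $\tau\ge1$:*

*(a) $y^{-2}\le P(W^*\ge y)\le Cy^{-2}$;*

*(b) $\Phi(y)/\log y\to c_d\in[\frac12,\infty)$ as $y\to\infty$;*

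*(c) $\Phi(y)-\Phi_\tau(y)\le C(1+\tau^{-1/2}\log^2y)$.*

*Proof. Step 1: a quadratic martingale.* Put $G=2\alpha\int_0^\infty p_{2s}\,ds$ and
$$Q(v)=\sum_{x,z}G(x-z)v(x)v(z)=2\alpha\int_0^\infty\|P_sv\|_2^2\,ds.$$
At $\alpha_C$ one has $0\le G\le G(0)=1$, so $\max_xv(x)^2\le Q(v)\le|v|^2$.

Since $\Delta G=-\alpha\delta_0$, the drift of $Q(u_t)$ is $-2\alpha\|u_t\|_2^2+2\alpha G(0)\|u_t\|_2^2=0$. Thus $Q(u_t)$ is a martingale of mean one, and $P(u^*>y)\le y^{-2}$. Lemma 1 gives the upper bound in (a).

It follows that $\Phi'(y)=2E(W_\infty-y)^+\le C/y$ for all $y>0$. Hence, for all $z,z'>0$,
$$\Phi(z')\le\Phi(z)+C\log^+(z'/z)\le\Phi(z)+C(z'/z)^{1/4}.\tag{17}$$

*Step 2: decay below a fixed level.* The function $D(t)=E[Q(u_t);H_y>t]$ is nonincreasing. Compare $u$ with the solution whose noise is switched off at time $H_y$. Itô's isometry gives
$$D(t)\le Q(p_t)+2\alpha\int_0^tQ(p_{t-s})\,E\big[\|u_s\|_2^2;s<H_y\big]ds.$$
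Since $d\ge3$, one has $Q(p_t)\le C(1+t)^{-1/2}$. Average over $t\in[0,\tau]$ and use (5):
$$D(\tau)\le C\tau^{-1/2}\Phi(y).\tag{18}$$

Now $1=EQ(u_{\tau\wedge H_y})\le y^2P(H_y\le\tau)+D(\tau)$. Letting $\tau\to\infty$ gives the lower bound in (a), in fact for all $y\ge1$. Doob's inequality and (5) then give
$$4\Phi(y)\ge E(W^*\wedge y)^2\ge1+2\log y.\tag{19}$$

*Step 3: a restart inequality.* I claim that for summable $v\ge0$ and all $Y,z>0$,
$$E\varphi_Y(\langle v,W_\infty^\cdot\rangle)\le\varphi_Y(|v|)+Q(v)\Phi(z)+C(Y/z)^{1/4}|v|^{7/4}.\tag{20}$$

Let $U$ solve (3) with $U_0\equiv1$. By time reversal, $U_t(\cdot)$ has the law of $W_t^\cdot$. The process $N_r=\langle U_r,P_{t-r}v\rangle$ is a martingale, and Itô's formula gives
$$E\varphi_Y(N_t)\le\varphi_Y(|v|)+2\alpha\int_0^t\sum_x(P_{t-r}v(x))^2\,E\big[U_r(x)^2;N_r\le Y\big]dr.$$
Since $N_r\ge U_r(x)P_{t-r}v(x)$, the last expectation is at most $\Phi(Y/P_{t-r}v(x))$. Now apply (17) and the bound
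$$\int_0^\infty\|P_sv\|_{7/4}^{7/4}\,ds\le C|v|^{7/4}\int_0^\infty(1+s)^{-3d/8}ds\le C|v|^{7/4}.$$
Letting $t\to\infty$ proves (20).

*Step 4: proof of (b).* Let $y,z\ge1$. On $\{H_y<\infty\}$, apply (20) with $v=u_{H_y}$ and $Y=yz$. This gives
$$\Phi(yz)\le EW_{H_y}^2+E[Q(u_{H_y});H_y<\infty]\,\Phi(z)+Cy^2P(H_y<\infty).$$
By (5), optional stopping and (a),
$$\Phi(yz)\le\Phi(y)+\Phi(z)+C.$$
So $r\mapsto\Phi(e^r)+C$ is subadditive and locally bounded on $[0,\infty)$. Fekete's lemma gives a finite limit $c_d$, and (19) gives $c_d\ge\frac12$.

*Step 5: proof of (c).* One has $\Phi_\tau(y)\ge E\varphi_y(W_{\tau\wedge H_y})$. It therefore suffices to bound the mean increase of $\varphi_y(W)$ after time $\tau\wedge H_y$.

On $\{H_y\le\tau\}$, the conditional increase is at most $y^2$, because $\varphi_y(w)\le2yw$. By (a), this event contributes at most $C$.

On $\{H_y>\tau\}$, apply (20) with $v=u_\tau$, $Y=y$ and $z=y^8$. This event contributes at most $D(\tau)\Phi(y^8)+C$. Equations (17) and (18) finish the proof. ∎

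For the other values of $\alpha$, I use the renewal equation
$$E\|u_t\|_2^2=p_{2t}(0)+2\alpha\int_0^tp_{2(t-s)}(0)\,E\|u_s\|_2^2\,ds,$$
whose kernel has total mass $\alpha/\alpha_C$. For $\alpha<\alpha_C$ it shows that $W$ is bounded in $L^2$, with
$$EW_\infty^2=(1-\alpha/\alpha_C)^{-1}.\tag{21}$$
For $\alpha>\alpha_C$ it shows that $E\|u_t\|_2^2$ grows exponentially.

**Lemma 3.** *Let $\alpha_C<\alpha<\alpha_*$. Then:*

*(a) $1<p^*<2$, and $p^*\to2$ as $\alpha\downarrow\alpha_C$;*

*(b) $\Phi(y)\le C_qy^{2-q}$ for $1\le q<p^*$;*

*(c) for $p^*<q\le2$ there is $C_q$ such that $\Phi_\tau(y)\ge y^{2-q}/C_q$ whenever $y\ge2$ and $\tau\ge C_q\log y$.*

*Proof.* (a) Choose $t_0$ with $E\|u_{t_0}\|_2^2>1$. By continuity, $E\|u_{t_0}\|_q^q>1$ for some $q\in(1,2)$. The inequality $(\sum w_i)^q\ge\sum w_i^q$ and the Markov property give
$$EW_{kt_0}^q\ge E\|u_{kt_0}\|_q^q\ge\big(E\|u_{t_0}\|_q^q\big)^k.$$
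Hence $p^*<2$.

Put $\pi(y)=\frac2yE(W_\infty-\frac y2)^+$. For every probability vector $\nu$, Doob's and Jensen's inequalities give $P(\sup_t\langle\nu,W_t^\cdot\rangle\ge y)\le\pi(y)$. Restarting at the times $H_{y^k}$ yields $P(H_{y^k}<\infty)\le\pi(y)^k$. Therefore
$$p^*\ge\frac{\log(1/\pi(y))}{\log y}\qquad\text{for all }y>1.\tag{22}$$
Since $y\pi(y)\to0$, this gives $p^*>1$.

Fix $\alpha'<\alpha_*$. By the conditional-expectation property of section 2.1, $W_t\to W_\infty$ in $L^1$ uniformly for $\alpha\le\alpha'$. For fixed $t$, $W_t$ is $L^1$-continuous in $\alpha$. So $\pi(y)$ is continuous in $\alpha$. At $\alpha_C$, Lemma 2(a) gives $\pi(y)\le Cy^{-2}$. In (22), let $\alpha\downarrow\alpha_C$ and then $y\to\infty$. This gives $p^*\to2$.

(b) This follows from $\varphi_y(w)\le2y^{2-q}w^q$.

(c) Since $q>p^*$, the hypothesis of Lemma 1 must fail. So there are $y_0>1$ and $t_0<\infty$ such that $\max_xu_t(x)$ reaches $y_0$ by time $t_0$ with probability at least $y_0^{-q}$. When it does, restart from a maximising site and discard the remaining mass. Repeating this $k$ times gives
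$$P(H_{y_0^k}\le kt_0)\ge y_0^{-qk}.$$
Now use $\Phi_\tau(y)\ge y^2P(H_y\le\tau)$. ∎

### 3.4 Proofs of the theorems

*Proof of Theorem 1.* Apply the Proposition with $\varepsilon=1/A_T$ and $\kappa=(\log T)^{-5}$. Then $\kappa\tau\to0$. Also $T\varepsilon\Phi(1/\varepsilon)\to0$, because $(d+2)/4>1$ and $\Phi$ grows at most logarithmically.

If $\alpha<\alpha_C$, then $V=1$. Both $\Phi(1/\varepsilon)$ and $\Phi_\tau(\kappa/(C\varepsilon))$ tend to the value (21). Moreover $\varepsilon^{-2}P(W^*\ge1/\varepsilon)\to0$, since $W^*\in L^2$.

If $\alpha=\alpha_C$, then $V=1/\log T$. By Lemma 2(b) and (c), both truncated moments are asymptotic to $c_d\frac{d+2}4\log T$. By Lemma 2(a), $\varepsilon^{-2}P(W^*\ge1/\varepsilon)$ stays bounded.

In both cases (11) and (12) match, and
$$\psi_T\to\tfrac12\sigma^2J.$$

So for nonnegative test functions, the joint Laplace transforms converge on the positive orthant to those of $\sigma\mathcal X$. Tilt the laws exponentially at an interior point of the orthant. The tilted transforms converge near the origin, so the tilted laws converge weakly. Removing the tilt gives vague convergence to a probability measure, and hence weak convergence. Signed test functions follow by linearity.

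Finally let $f\ge0$ and $Y=X_T(t,f)/A_T$. The bound on $Ee^{-Y}$ makes the negative part $Y^-$ uniformly integrable. Since $EY=0$, one has $E|Y|=2EY^-$, which converges to the Gaussian value. Hence $b_1=d/2-1$. ∎

*Proof of Theorem 2.* The statements on $p^*$ are Lemma 3(a). Take $\varepsilon=T^{-\beta}$ with $\beta>0$, and put $Y=\varepsilon X_T(t,f)$. By (11), (5) and Lemma 3(b),
$$\psi_T\le T^{1+d/2-\beta p^*+o(1)}.\tag{23}$$

If $\beta(p^*-1)>1$, then (12) applies with $\kappa=T^{-\delta}$ for any $\delta\in(0,\beta)$. By Lemma 3, its first term in brackets is at least $T^{(\beta-\delta)(2-p^*)-o(1)}$. Its second is at most $T^{\beta(2-p^*)-\delta+o(1)}$. The first dominates because $p^*>1$. Letting $\delta\downarrow0$ shows that (23) is an equality for these $\beta$.

It remains to pass from $\psi_T$ to $E|Y|$. Put $\Gamma(y)=e^{-y}-1+y$, so that $E\Gamma(Y)=e^{\psi_T}-1$.

For the upper bound, $|y|\le1+\Gamma(y)$ gives $E|Y|\le e^{\psi_T}$. By (23), this is bounded whenever $\beta>(d+2)/(2p^*)$. Trivially, also $E|X_T|\le CT^{d/2}$. Hence
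$$E|X_T|\le T^{\zeta+o(1)},\qquad\zeta=\min\Big(\frac{d+2}{2p^*},\frac d2\Big).$$

For the lower bound, take
$$\beta>\beta_0=\max\Big(\frac{d+2}{2p^*},\frac1{p^*-1}\Big).$$
Splitting at $Y=-\delta\log T$ gives, for any $\delta>0$ and $k\ge1$,
$$\psi_T\le E\Gamma(Y)\le T^\delta E|Y|+T^{-\delta(k-1)}Ee^{-kY}.$$
By (23) applied to $kf$, the last expectation is bounded. For large $k$ the last term is therefore $o(\psi_T)$. Since $\delta$ is arbitrary,
$$E|X_T|\ge T^{1+d/2-\beta(p^*-1)-o(1)}.$$
As $\beta\downarrow\beta_0$, this exponent tends to $\zeta$. Thus $b_1=d-2\zeta$. ∎

## 4. Local scale invariance

The second-moment scaling function found in [3,4] is
$$f_C(y)\propto\int_0^1\theta^{\,a-b}\,(y+1-2\theta)^{-d/2}\,d\theta.\tag{24}$$
Its LSI derivation in [4,5] uses a nonlinear Schrödinger equation and leaves free scaling functions, which are then adjusted to the exact result.

For the limit in Theorem 1 no such adjustment is needed. Let $\mathcal R(x,t)=(4\pi t)^{-d/2}e^{-x^2/4t}$ be the response of the free, Schrödinger-invariant diffusion equation. The covariance kernel of $\sigma\mathcal X$ is
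$$\mathcal C(x;t,s)=\sigma^2\int_0^sdr\int dx'\,\mathcal R(x-x',t-r)\,\mathcal R(x',s-r),\qquad t>s.$$
All higher correlators of the limit follow from Wick's theorem. At $x=0$ one obtains (24) with $a-b=0$. So the free response fixes the whole limiting field up to the amplitude $\sigma$, even at $\alpha_C$. The weight $\theta^{a-b}$ at $\alpha_C$ comes from realisations whose probability tends to zero.

At the level of moments, $a\ne b$ rules out a non-trivial fluctuation-dissipation ratio [4]. The limiting field does have one:
$$\frac{\sigma^2}{2}\,\frac{\mathcal R(0,t-s)}{\partial_s\mathcal C(0;t,s)}=\Big[1+\Big(\frac{t-s}{t+s}\Big)^{d/2}\Big]^{-1}\longrightarrow\frac12\qquad(t/s\to\infty).$$

In summary, the coarse-grained BPCPD ages like a free Gaussian field for all $\alpha\le\alpha_C$. In law, the multicritical point shows itself only through a factor $\sqrt{\log T}$. For the mean absolute fluctuation, the equality of the two ageing exponents fails as soon as $\alpha$ exceeds $\alpha_C$, by an amount fixed by the polymer exponent $p^*$. I have not found a closed form for $c_d$, identified the limit law for $\alpha_C<\alpha<\alpha_*$, or treated $\alpha\ge\alpha_*$.

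## References

[1] M. Henkel, Nucl. Phys. B 641 (2002) 405; A. Picone and M. Henkel, Nucl. Phys. B 688 (2004) 217.

[2] M. Paessens and G. M. Schütz, *Phase transitions and correlations in the bosonic pair contact process with diffusion: exact results*, arXiv:cond-mat/0311568.

[3] F. Baumann, M. Henkel, M. Pleimling and J. Richert, *Ageing without detailed balance in the bosonic contact and pair-contact processes: exact results*, arXiv:cond-mat/0504243.

[4] F. Baumann, *Ageing without detailed balance: local scale invariance applied to two exactly solvable models*, arXiv:cond-mat/0512140.

[5] F. Baumann, S. Stoimenov and M. Henkel, *Local scale-invariances in the bosonic contact and pair-contact processes*, arXiv:cond-mat/0510778.

[6] X. Durang and M. Henkel, *Ageing in bosonic particle-reaction models with long-range transport*, arXiv:0905.4876.

[7] M. Birkner, *Particle systems with locally dependent branching: long-time behaviour, genealogy and critical parameters*, dissertation, Frankfurt (2003).

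[8] D. Lygkonis and N. Zygouras, Ann. Inst. H. Poincaré Probab. Statist. 58 (2022) 65; C. Cosco, S. Nakajima and M. Nakashima, Stochastic Process. Appl. 151 (2022) 127.

[9] S. Junk, *Fluctuations of partition functions of directed polymers in weak disorder beyond the $L^2$-phase*, arXiv:2202.02907.

[10] S. Junk and H. Lacoin, *The tail distribution of the partition function for directed polymers in the weak disorder phase*, arXiv:2405.04335.

[11] M. Birkner and R. Sun, *Annealed vs quenched critical points for a random walk pinning model*, arXiv:0807.2752 (for $d\ge4$); *Disorder relevance for the random walk pinning model in dimension 3*, arXiv:0912.1663. In each paper the result used is the theorem "Non-coincidence of critical points strengthened".

[12] M. Birkner, Electron. Commun. Probab. 9 (2004) 22; A. Greven and F. den Hollander, Ann. Probab. 35 (2007) 1250.

[13] T. Shiga and A. Shimizu, J. Math. Kyoto Univ. 20 (1980) 395.

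[14] A. González Casanova, J. C. Pardo and J. L. Pérez, *Branching processes with interactions: the subcritical cooperative regime*, arXiv:1704.04203; G. Berzunza Ojeda and J. C. Pardo, *Branching processes with pairwise interactions*, arXiv:2009.11820.

[15] S. Athreya and R. Tribe, Ann. Probab. 28 (2000) 1711.

[16] J. T. Cox, K. Fleischmann and A. Greven, Probab. Theory Related Fields 105 (1996) 513.

[17] L. D. Pitt, *Positively correlated normal variables are associated*, Ann. Probab. 10 (1982) 496.

[18] S. Junk, *New characterization of the weak disorder phase of directed polymers in bounded random environments*, Commun. Math. Phys. 389 (2022) 1087.
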